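\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[round]{natbib}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Who falls furthest behind ``The Joneses''?\\
A short proof of the comparative statics of social comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{langtry} shows how consumption and welfare in a network of social
comparisons respond to stronger comparisons, to a higher cost of consumption,
and to the rerouteing of a link. This paper gives a simpler proof. One chain of
inequalities, written for the agent with the most extreme proportional change
in consumption, gives uniqueness of equilibrium and signs both kinds of network
change. A symmetry between the old and new networks then shows that rerouteing
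has a monotone effect. The proof inverts no matrix and needs no perturbation
formula. I also correct two details of the original statements.
\end{abstract}

\begin{quote}\footnotesize
\emph{``It takes all the running you can do, to keep in the same place.''}

\hfill Through the Looking-Glass, Lewis Carroll, 1871
\end{quote}

Suppose you start paying less attention to a frugal friend and more to an
extravagant one. At first you spend more. Then the people who watch you spend
more, and so do the people who watch them. Some of this feedback reaches the
two friends themselves. It seems that we must add it all up to learn where
everyone ends up, and whether the frugal friend is still the more frugal of the
two.

\citet{langtry} does add it up, in a model where each agent's reference point
is a weighted sum of her neighbours' consumption. His main result for a given
network has four parts. Equilibrium is unique, and consumption is proportional
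to Bonacich centrality. Stronger comparisons raise consumption and lower
welfare. A higher cost of consumption benefits agents who are central enough.
And moving attention to a more central agent raises consumption and lowers
welfare. I prove all four.\footnote{They are Remark 1 and Propositions 1--3 of
the arXiv version dated 28 June 2022. I keep its numbering, and my comments
refer to that version. Its later sections modify the model to study network
formation and labour markets, and I do not treat them.} Two clauses are false as
literally stated. For each, I show why and prove the version that the original
argument addresses.

The proof rests on two observations. First, every agent consumes her reference
point plus a fixed positive margin. Suppose the network changes in a way that
lowers nobody's reference point at the old consumption levels, and yet some
agents end up consuming less. Take the one whose consumption falls by the
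largest proportion. Her reference point falls by at most that proportion, and
her margin does not fall at all. So her consumption falls by a smaller
proportion, which is absurd.

Second, of any two networks, either can be called the old one. Applying the
first observation in both directions shows that moving attention between two
friends never changes which of them consumes more. So every further move has an
effect of the same sign as the first.

\subsection*{Related Literature}

The link between equilibrium actions and the centrality of \citet{katz} and
\citet{bonacich} is due to \citet{ballester}, and my existence argument is the
usual one.

The closest work finds the effect of rerouteing a link by calculating its size.
\citet{langtry} uses a form of the Woodbury identity due to \citet{chang} to
obtain the perturbed inverse matrix, derives the change in consumption from it,
and differentiates. \citet{sun} convert a change in links into an equivalent
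change in agents' characteristics, which they solve for with a further matrix
inverse. \citet{balaji} give a sign criterion for any change in one agent's
links when row sums are below one. They split walks at the first visit to that
agent, write her centrality as a fractional linear function of her links, and
prove that its denominator is positive. These methods deliver magnitudes, which
mine does not. But Langtry's propositions about the network concern only signs,
and all of these calculations can be dropped.

The tool that replaces them is old. Looking at an extreme ratio of coordinates
is a standard way to prove that a fixed point is unique \citep{yates,kennan}.
Langtry's own Online Appendix makes a related uniqueness argument, using the
largest absolute change. The conclusion of my Lemma~\ref{lem:compare} is also
familiar. It is a version of the policy improvement principle of \citet{howard},
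is close to the monotone comparative statics of \citet{milgrom}, and can be read
off the resolvent identity. My contribution is to show that the ratio argument,
together with the exchange of the two networks, gives uniqueness and both
network propositions, including the strict inequalities, the converse, and
monotonicity over the whole range of a shift.

Section~\ref{sec:model} recalls the model, Section~\ref{sec:results} states the
results, and Section~\ref{sec:conclusion} closes. Complete proofs follow the
references.

\section{Model}\label{sec:model}

Agents $i=1,\dots,n$ choose consumption levels $x_i\ge 0$ at the same time. A
\emph{network} is a non-negative $n\times n$ matrix $G$ with zero diagonal.
Write $G_{ij}=\alpha_i g_{ij}$, where each row of the non-negative matrix $g$
sums to one, so that $\alpha_i$ is the \emph{strength} of $i$'s comparisons. Her
\emph{reference point} is $(Gx)_i$, and her payoff is
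\[
U_i = W_i+b_i\alpha_i, \qquad\text{where}\qquad
W_i=f\bigl(x_i-(Gx)_i\bigr)-cx_i .
\]
Here $c>0$ is the marginal cost of consumption and $b_i>0$ is the benefit per
unit of links. The function $f:\mathbb{R}\to\mathbb{R}$ is concave, strictly
increasing and twice continuously differentiable, with $f'(0)>c>f'(+\infty)$.

Langtry works with the inverse $F=(f')^{-1}$, and so presumes that $f'(z)=c$ has
a single solution $F(c)$ at each cost considered. I do the same. By concavity
and $f'(0)>c$, the function $F$ is positive and strictly decreasing.

An \emph{equilibrium} is a pure strategy Nash equilibrium, and stars denote
equilibrium values. Inequalities between vectors hold entry by entry. The vector
of ones is $\one$ and the $j$th unit vector is $e_j$.

\medskip
\noindent\textbf{Discussion.} I call $W_i$ \emph{welfare}. It is the quantity
used in Langtry's proofs of these results, which omit the linking benefit
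$b_i\alpha_i$. That term is constant unless $\alpha_i$ changes. So every claim
below about $W_i^*$ also holds for $U_i^*$, except the one about an agent's own
strength. The exception cannot be removed: $W_i^*$ does not depend on $b_i$, so
any given rise in $\alpha_i$ raises $U_i^*$ if $b_i$ is large enough. This is
the first of the two corrections.

\medskip
\noindent\textbf{Bonacich centrality.} Let $\lambda_1$ be the spectral radius of
$G$. I use two textbook facts, and only to ensure that equilibria exist. The
series $\sum_k G^k$ converges if $\lambda_1<1$, and $\lambda_1$ is at most the
largest row sum, $\max_i\alpha_i$.

\begin{defn}[Bonacich centrality]
When $\lambda_1<1$, the vector of Bonacich centralities is
$C^b=\sum_{k=0}^{\infty}G^k\one$.
\end{defn}

\section{Comparative Statics of Consumption and Welfare}\label{sec:results}

I begin with the equilibrium itself.

\begin{rem}\label{rem:eq}
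If $\lambda_1<1$, the game has exactly one equilibrium, namely $x^*=F(c)\,C^b$.
\end{rem}

In equilibrium each agent stays ahead of her reference point by the margin
$F(c)$, whatever the network. So a change in the network affects her welfare
only through her spending, and her welfare falls exactly when her consumption
rises.

\begin{prop}\label{prop:strength}
Fix $g$, and consider strengths for which $\lambda_1<1$. Raising $\alpha_j$
weakly raises $x_i^*$ and weakly lowers $W_i^*$ for every $i$. Both changes are
strict for $i=j$.
\end{prop}

A change in cost is different, because it moves the margin and leaves
centralities alone.

\begin{prop}\label{prop:cost}
Suppose $\lambda_1<1$. For every $i$:
\begin{enumerate}
\item[(i)] $x_i^*$ is strictly decreasing in $c$, and it is convex in $c$ if and
only if $F$ is convex;
\item[(ii)] at every cost where $F'(c)$ exists,
\[
\frac{dW_i^*}{dc}>0 \quad\text{if and only if}\quad
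\frac{C_i^b-1}{C_i^b}>\frac{F(c)}{-cF'(c)} .
\]
\end{enumerate}
\end{prop}

Part (ii) is Langtry's threshold, with ``increasing in $c$'' read, as in his
proof, as a positive derivative. Part (i) contains the second correction. The
original asserts convexity outright, on the ground that $F$ is convex. That is
true when $f'$ is convex, but does not follow from the assumptions. For example,
$f(z)=-\log(1+e^{1-z})$ satisfies them for $0<c<e/(1+e)$, and gives
\[
F(c)=1+\log\frac{1-c}{c},\qquad F''(c)=\frac{1}{c^2}-\frac{1}{(1-c)^2}.
\]
Consumption is then strictly concave in cost for $1/2<c<e/(1+e)$.

The last result holds strengths fixed and changes whom an agent watches.

\begin{defn}[Comparison shift]
Let $r,u,d$ be distinct agents with $G_{rd}>0$. A comparison shift of magnitude
$\phi\in[0,G_{rd}]$ adds $\phi$ to $G_{ru}$ and subtracts $\phi$ from $G_{rd}$.
Call the resulting network $G^\phi$.
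\end{defn}

\begin{prop}\label{prop:shift}
Suppose $\alpha_i<1$ for all $i$, and let $C^b$ be the centralities before the
shift. Over the whole range $0\le\phi\le G_{rd}$:
\begin{enumerate}
\item[(i)] if $C_u^b>C_d^b$, every $x_i^*$ is weakly increasing and every
$W_i^*$ is weakly decreasing in $\phi$, and both are strictly so for $i=r$;
\item[(ii)] if $C_u^b<C_d^b$, the same holds with the directions reversed;
\item[(iii)] if $C_u^b=C_d^b$, every $x_i^*$ and every $W_i^*$ is constant.
\end{enumerate}
In particular, the conclusion of (i) holds if and only if $C_u^b>C_d^b$.
\end{prop}

\noindent\textbf{Discussion.} The assumption $\alpha_i<1$ serves only to keep an
equilibrium in existence along the shift. The method also signs many
simultaneous shifts, whose joint effect Langtry approximates when they are
small. Suppose $\alpha_i<1$ for all $i$, and any number of agents move attention
to agents who were more central in the initial network. No reference point falls
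at the old consumption levels. So by Lemma~\ref{lem:compare} below, everyone's
consumption weakly rises, however large the shifts.

\section{Conclusion}\label{sec:conclusion}

When a change in the network first pushes reference points in one direction,
equilibrium consumption follows and welfare moves the other way. To see this it
is enough to examine a single agent, the one with the most extreme proportional
change. Uniqueness and the effects of strengthening and rerouteing links all
follow from that fact. The effect of cost takes one further derivative in a
single variable.

\appendix
\section*{Proofs}

Write $a=F(c)>0$. Agent $i$'s reference point does not depend on $x_i$. So, up
to terms she does not control, her payoff is $f(z)-cz$ with $z=x_i-(Gx)_i$. This
concave function has its only maximum at $z=a$, which is feasible because
$a+(Gx)_i>0$. Hence a profile $x\ge0$ is an equilibrium if and only if
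\begin{equation}\label{eq:br}
x=a\one+Gx .
\end{equation}
In any equilibrium, therefore, $x_i\ge a>0$ and
\begin{equation}\label{eq:welfare}
W_i=f(a)-cx_i .
\end{equation}
By \eqref{eq:welfare}, the welfare claims in Propositions~\ref{prop:strength}
and~\ref{prop:shift} follow from the consumption claims.

\begin{lem}\label{lem:compare}
Let $x$ and $y$ be equilibria on networks $G$ and $H$ respectively, at the same
cost. Let $s=(H-G)x$ be the change in reference points at the old consumption
levels. If $s\ge0$ then $y-x\ge s$. If $s\le0$ then $y-x\le s$.
\end{lem}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:compare}}]
Suppose $s\ge0$. Choose $i$ to minimise $y_i/x_i$, and call the minimum $t$.
Then $t>0$ and $y\ge tx$, so \eqref{eq:br} gives
\[
tx_i=y_i=a+(Hy)_i\;\ge\;a+t(Hx)_i\;\ge\;a+t(Gx)_i=tx_i+(1-t)a .
\]
Hence $t\ge1$. So $y\ge x$, and $y-x=Hy-Gx\ge Hx-Gx=s$. If $s\le0$, let $t>0$ be
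the largest ratio instead. Then $y\le tx$, and each later inequality reverses.
\end{proof}

\begin{proof}[\textbf{Proof of Remark~\ref{rem:eq}}]
By its definition, $C^b\ge\one$ and $C^b=\one+GC^b$. So $aC^b$ is an equilibrium
by \eqref{eq:br}. If $x$ and $y$ are both equilibria, apply
Lemma~\ref{lem:compare} with $H=G$. Here $s=0$, so $y\ge x$ and $y\le x$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:strength}}]
Let $x$ be the initial equilibrium. Raising $\alpha_j$ by $\varepsilon>0$ gives
$s=\varepsilon(gx)_j\,e_j$, and $(gx)_j\ge a>0$. By Lemma~\ref{lem:compare},
nobody's consumption falls and $j$'s rises by at least $\varepsilon a$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:cost}}]
\textbf{(i)} $x_i^*=C_i^bF(c)$ is a fixed positive multiple of $F(c)$.
\textbf{(ii)} By \eqref{eq:welfare}, $W_i^*=f(F(c))-cF(c)C_i^b$. Since
$f'(F(c))=c$,
\[
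\frac{dW_i^*}{dc}=-cF'(c)\,(C_i^b-1)-F(c)\,C_i^b .
\]
Also $f''(F(c))F'(c)=1$, so $F'(c)<0$. Dividing by $-cF'(c)C_i^b>0$ gives the
threshold.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:shift}}]
A shift preserves row sums, so each $G^\phi$ has a unique equilibrium $x^\phi$
by Remark~\ref{rem:eq}. Let $\delta(\phi)=x_u^\phi-x_d^\phi$. Take any two
distinct magnitudes $\phi$ and $\psi$, in either order, and put
\[
q=\frac{x^\psi-x^\phi}{\psi-\phi}.
\]
The move from $G^\phi$ to $G^\psi$ has $s=(\psi-\phi)\,\delta(\phi)\,e_r$.
Applying Lemma~\ref{lem:compare} and dividing by $\psi-\phi$ gives
\begin{equation}\label{eq:quotient}
q\ge\delta(\phi)\,e_r\ \text{ if }\delta(\phi)\ge0,
\qquad
q\le\delta(\phi)\,e_r\ \text{ if }\delta(\phi)\le0 .
\end{equation}
So $q_r$ has the same sign (positive, zero or negative) as $\delta(\phi)$. But
$q$ is unchanged when $\phi$ and $\psi$ are exchanged, so $q_r$ also has the
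same sign as $\delta(\psi)$. Hence $\delta$ has one sign throughout
$[0,G_{rd}]$, namely that of $\delta(0)=a(C_u^b-C_d^b)$. As \eqref{eq:quotient}
holds for every pair of magnitudes, it now gives all three cases.
\end{proof}

\end{document}
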